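\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Examp}[lemma]{Example}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Pa}{\mathsf P}
\newcommand{\mt}{\mathtt t}
\newcommand{\ms}{\mathtt s}
\newcommand{\mT}{\mathtt T}
\newcommand{\bi}{{\boldsymbol i}}
\newcommand{\R}{R^{\Lambda_0}}
\DeclareMathOperator{\Std}{\mathsf{Std}}
\DeclareMathOperator{\DStd}{\mathsf{DStd}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

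\begin{document}

\title[Regular tableaux and Jantzen filtrations]{On regular tableaux and Jantzen filtrations of 2-column Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Boeck, Evseev, Lyle and Speyer described, in terms of regular tableaux, the $q$-characters of the simple Hecke algebra modules labelled by partitions with at most two columns. They also lifted the characteristic zero composition series of the corresponding Specht modules to any commutative ring. We give a short proof of both theorems. It treats all characteristics at once and assumes no decomposition numbers: the seminormal form shows which composition factors occur, and restriction from $n$ to $n-1$ shows that each occurs once.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ of characteristic $p\ge0$ and a non-zero element $\xi\in K$ of finite quantum characteristic $e$. Thus $e\ge2$ is minimal subject to $1+\xi+\dots+\xi^{e-1}=0$. The Hecke algebra $\cH_n(\xi)$ of the symmetric group is the case $\cO=K$ of the cyclotomic Khovanov--Lauda--Rouquier (KLR) algebra $\R_{n,\cO}$ of type $A^{(1)}_{e-1}$, a graded algebra defined over any commutative ring $\cO$, see~\cite{BK1,R}. For each partition $\la$ of $n$, this algebra has a Specht module $S^\la_\cO$ with a homogeneous basis $\{v^\mt\mid\mt\in\Std(\la)\}$ indexed by standard tableaux. Write $D^\la_K$ for the simple head of $S^\la_K$ when $\la$ is $e$-restricted, and put $D^\la_K=0$ for all other $\la$.

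Suppose that $\la=(2^x,1^y)$ is a \emph{2-column partition}. A tableau $\mt\in\Std(\la)$ determines a path $\pi_\mt(0),\dots,\pi_\mt(n)$ in the positive integers. It starts at $1$, and its $a$th step is $+1$ or $-1$ according as $a$ is in the first or the second column of $\mt$. For $\ell\ge2$, an \emph{$\ell$-wall} is a positive multiple of $\ell$. Call $\mt$ \emph{$\ell$-irregular} if its path visits an $\ell$-wall and the last one visited is greater than $\pi_\mt(n)$, and \emph{$\ell$-regular} otherwise. Let $\DStd_\ell(\la)$ be the set of $\ell$-regular elements of $\Std(\la)$. This is the set introduced by de Boeck, Evseev, Lyle and Speyer~\cite{BELS}, whose paths and walls are ours translated by $-1$. The purpose of this paper is to give a simpler proof of their two main theorems.

\begin{thm}[{\cite[Theorem 1.1]{BELS}}]\label{T1}
For a 2-column partition $\la=(2^x,1^y)$ of $n$, let $U^\la_\cO$ be the $\cO$-span of the vectors $v^\mt$ with $\mt\in\Std(\la)\setminus\DStd_e(\la)$, and put $\tilde D^\la_\cO=S^\la_\cO/U^\la_\cO$.
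\begin{enumerate}[(i)]
\item $U^\la_\cO$ is stable under $\R_{n,\cO}$.
\item If $p=0$, then $\tilde D^\la_K\cong D^\la_K$ as graded modules, and so $\ch_q D^\la_K=\ch_q\DStd_e(\la)$.
\item Define $0\le j<e$ by $e\mid y+1+j$. If $0<j\le x$, then $U^\la_\cO\cong\tilde D^\mu_\cO\langle1\rangle$ as graded modules, where $\mu=(2^{x-j},1^{y+2j})$. Otherwise $U^\la_\cO=0$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{BELS}}]\label{T2}
Let $p>0$, let $\la$ be a 2-column partition, and put $\DStd_{e,p}(\la)=\bigcap_{z\ge0}\DStd_{ep^z}(\la)$. Then $\ch_q D^\la_K=\ch_q\DStd_{e,p}(\la)$.
\end{thm}

Here $\ch_q$ is the $q$-character (see Section~\ref{SPrelim}), and $\langle1\rangle$ raises all degrees by $1$.

The proof in~\cite{BELS} starts from known decomposition matrices. In positive characteristic these are due to James~\cite{J78,J84} and Donkin~\cite{D}. In characteristic zero they come from a computation of Lyle~\cite{L} and the graded categorification theorem~\cite{BK2}. The matrices are compared through a graded adjustment matrix, and are then matched with tableaux by means of $p$-adic expansions and explicit bijections that control the degree. Theorem~\ref{T1} also uses the row removal theorem for homomorphisms~\cite{FS}.

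We use none of these results. Our inputs, listed in Section~\ref{SPrelim}, are foundational facts that hold for all partitions. The argument is as follows. Define the \emph{type} of a tableau to be the set of those $\ell=ep^z$ for which it is $\ell$-irregular. By reflecting paths, we see that the $\la$-tableaux of a given non-empty type have the character of a simple module that is known by induction. The seminormal form shows that the Jantzen sum of $S^\la_K$ is a positive combination of exactly these characters. If one of the simple modules occurred twice, then the restriction of $D^\la_K$ to $\cH_{n-1}(\xi)$ would have a negative composition multiplicity. This proves the character formula for every $p\ge0$, and parts (i) and (ii) of Theorem~\ref{T1} follow on comparing weight spaces. The decomposition numbers of James and Donkin, and their graded refinement in~\cite{BELS}, are obtained along the way in a recursive form (Theorem~\ref{TChar}).

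Several ingredients are borrowed. Paths, the reflection of their tails and arcs, and the description of degrees in \S\S\ref{SSPaths}--\ref{SSPieces} come from~\cite{BELS}; Plaza~\cite{P} had used similar combinatorics for the blob algebra. Proposition~\ref{PGen} is a shortened version, in terms of weight spaces, of the generation argument in~\cite[Section 5]{BELS}. We prove all of these facts here. Proposition~\ref{PSum} is a form of the Jantzen--Schaper formula~\cite{JM}, and the link between Gram determinants and degrees of tableaux on which it rests is due to Hu and Mathas~\cite{HM}. Combining that formula with a separate bound on multiplicities is a standard technique; see~\cite{HT} for a recent instance.

The ungraded theory has also been approached through Temperley--Lieb algebras. Andersen~\cite{A} computes the dimensions of the simple modules from tilting modules, and Spencer~\cite{S} obtains the decomposition numbers diagrammatically from morphisms between cell modules. Martin, Sen\'ecal and Spencer~\cite{MSS} determine the submodules of the cell modules and then apply this to Jantzen-like filtrations.

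Section~\ref{SPaths} contains the combinatorics. We prove Theorem~\ref{T2} in Section~\ref{SChar} and Theorem~\ref{T1} in Section~\ref{SInt}.

\section{Specht modules and the seminormal form}\label{SPrelim}

Put $I=\Z/e\Z$. The transposition $s_a=(a,a+1)$ acts on tableaux by permuting entries, and on sequences $\bi=(i_1,\dots,i_n)\in I^n$ by permuting places.

\subsection{Tableaux}
The \emph{content} of the node in row $r$ and column $c$ is $c-r$. For $\mt\in\Std(\la)$, let $c_a(\mt)$ be the content of the node containing $a$. The \emph{residue sequence} $\bi^\mt\in I^n$ is the reduction of $(c_1(\mt),\dots,c_n(\mt))$ modulo $e$. Let $\mt^\la$ be the tableau filled in order along successive rows, and define the permutation $d(\mt)$ by $\mt=d(\mt)\mt^\la$.

For $\ell\ge2$, the \emph{degree} $\deg_\ell\mt$ of~\cite{BKW} is a sum over the entries $a$ of $\mt$. In the shape occupied by $1,\dots,a$, consider the addable and removable nodes that lie in lower rows than $a$ and have content congruent to $c_a(\mt)$ modulo $\ell$. Each addable one contributes $1$ and each removable one contributes $-1$. For a set $X$ of tableaux, put $\ch_qX=\sum_{\mt\in X}q^{\deg_e\mt}\,\bi^\mt$.

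\subsection{KLR algebras}
The algebra $\R_{n,\cO}$ is generated by elements $y_1,\dots,y_n$, $\psi_1,\dots,\psi_{n-1}$ and orthogonal idempotents $1_\bi$ ($\bi\in I^n$) of degree $0$ with sum $1$. Of its other defining relations~\cite{BK1}, we need only
\begin{align}
\psi_a1_\bi&=1_{s_a\bi}\psi_a,\label{Rwt}\\
\psi_a\psi_b&=\psi_b\psi_a&&\text{if }|a-b|>1,\label{Rcomm}\\
\psi_a^21_\bi&=1_\bi&&\text{if }i_a-i_{a+1}\notin\{0,1,-1\},\label{Rquad}\\
(\psi_{a-1}\psi_a\psi_{a-1}-\psi_a\psi_{a-1}\psi_a)1_\bi&=\pm1_\bi&&\text{if $e>2$ and }i_{a-1}=i_{a+1}=i_a+1.\label{Rbraid}
\end{align}
The \emph{$q$-character} of a finite-dimensional graded $\R_{n,K}$-module $M$ is $\ch_qM=\sum_{\bi,m}\dim(1_\bi M)_m\,q^m\,\bi$. For both modules and sets of tableaux, $\ch$ denotes the ungraded character, obtained by putting $q=1$.

\begin{prop}[{\cite[Proposition 5.14, Corollary 6.24]{KMR}}]\label{PBasis}
The graded module $S^\la_\cO=\cO\otimes_\Z S^\la_\Z$ is generated by a vector $v^\la$. For $\mt\in\Std(\la)$, choose a reduced expression $d(\mt)=s_{a_1}\cdots s_{a_m}$ and put $v^\mt=\psi_{a_1}\cdots\psi_{a_m}v^\la$. These vectors form an $\cO$-basis of $S^\la_\cO$, and $v^\mt\in1_{\bi^\mt}S^\la_\cO$ has degree $\deg_e\mt$.
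\end{prop}

\subsection{Hecke algebras}
Let $u$ be an indeterminate, and let $A=K[u]_{(u-\xi)}$. This is a discrete valuation ring with residue field $K$; let $\nu$ be its valuation. Put $[c]=(u^c-1)/(u-1)$ for $c\in\Z$. Then $[c]-[c']$ is a unit of $A$ exactly when $c\not\equiv c'\pmod e$. We write $\doteq$ for equality up to a unit of $A$.

Let $\hat S^\la$ be the Specht module of the Hecke $A$-algebra $\cH_n(u)$, as in~\cite[Chapter 3]{M}. It has the Murphy basis $\{m_\mt\mid\mt\in\Std(\la)\}$ and an invariant symmetric bilinear form $\langle\cdot,\cdot\rangle$. Let $L_1,\dots,L_n$ be the Jucys--Murphy elements, and let $\vartriangleleft$ denote strict dominance.

\begin{thm}[{\cite[Theorem 1.1]{BK1}, \cite[Theorem 6.23]{KMR}}]\label{TIso}
There is an isomorphism $\cH_n(\xi)\cong\R_{n,K}$ under which $K\otimes_A\hat S^\la\cong S^\la_K$. On any finite-dimensional module, $1_\bi$ projects onto the simultaneous generalised eigenspace where each $L_a$ has eigenvalue $[i_a]|_{u=\xi}$.
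\end{thm}

\begin{thm}[{\cite[Chapters 2, 3 and \S6.1]{M}}]\label{TCell}
Let $\rad S^\la_K$ be the radical of the form induced on $S^\la_K$.
\begin{enumerate}[(i)]
\item $S^\la_K/\rad S^\la_K=D^\la_K$, and every composition factor of $\rad S^\la_K$ is a module $D^\mu_K$ with $\mu\vartriangleleft\la$.
\item The restriction of $S^\la_K$ to $\cH_{n-1}(\xi)$ is filtered by the Specht modules of the partitions obtained by removing a node from $\la$.
\end{enumerate}
\end{thm}

Over a finite-dimensional graded algebra, the head of a graded module is graded, graded simple modules are simple, and the grading on a simple module is unique up to isomorphism and shift (see e.g.~\cite[Section 2]{BK2}). So $\rad S^\la_K$ is graded, and its graded composition factors are shifts of the modules in (i).

\begin{thm}[{Seminormal form; \cite[Chapter 3]{M}, \cite[Section 3]{HM}}]\label{TSemi}
The space $K(u)\otimes_A\hat S^\la$ has an orthogonal basis $\{f_\mt\mid\mt\in\Std(\la)\}$ with
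\[
f_\mt\in m_\mt+\sum_{\ms\vartriangleright\mt}K(u)\,m_\ms\qquad\text{and}\qquad L_af_\mt=[c_a(\mt)]f_\mt.
\]
The norms $\gamma_\mt=\langle f_\mt,f_\mt\rangle$ satisfy $\gamma_{\mt^\la}\doteq\prod_r[1][2]\cdots[\la_r]$. If $s_a\mt$ is standard and $a$ is in a higher row of $\mt$ than $a+1$, then
\[
\gamma_{s_a\mt}\doteq\frac{[g+1][g-1]}{[g]^2}\,\gamma_\mt,\qquad\text{where }g=c_a(\mt)-c_{a+1}(\mt).
\]
\end{thm}

\section{Paths and their types}\label{SPaths}

\subsection{Paths}\label{SSPaths}
A \emph{path} is a sequence of positive integers that starts at $1$ and has steps $\pm1$. We identify 2-column standard tableaux with paths. Let $\Pa_n(h)$ be the set of paths with $n$ steps that end at $h$. If it is non-empty, it equals $\Std(\la)$ for the partition $\la=(2^x,1^{h-1})$ of $n$, and we call $h$ the \emph{height} of $\la$. The partitions $\mu\vartriangleleft\la$ are the 2-column partitions of $n$ of greater height.

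If $\pi_\mt(a-1)=g$, then the entries less than $a$ fill columns of lengths $(a+g-2)/2$ and $(a-g)/2$. Writing $\eps_a=\pm1$ for the $a$th step, we obtain
\begin{equation}\label{ECont}
c_a(\mt)=\tfrac12\bigl(2-a-\eps_a\pi_\mt(a-1)\bigr).
\end{equation}
An entry in the first column contributes nothing to $\deg_\ell\mt$. For a step from $g$ to $g-1$ with content $c$, only two nodes can contribute. They are the addable node of the first column, of content $c-g$, and, when $g>2$, its removable node, of content $c-g+1$. Hence
\begin{equation}\label{EDeg}
\deg_\ell\mt=\#\{\text{down steps starting on an $\ell$-wall}\}-\#\{\text{down steps ending on an $\ell$-wall}\}.
\end{equation}

Say that $\mt$ has a \emph{valley} at $a$ if its values at times $a-1,a,a+1$ are $g,g-1,g$ for some $g$. Then $a$ is in a higher row than $a+1$, and by~\eqref{ECont},
\begin{equation}\label{EValley}
c_a(\mt)-c_{a+1}(\mt)=g.
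\end{equation}
The path $s_a\mt$ is obtained by \emph{raising} this valley to $g,g+1,g$. The path $\mt^\la$ consists of $x$ excursions $1,2,1$ followed by a straight ascent to $h$. Any other path in $\Pa_n(h)$ has a peak of height at least $3$, which can be lowered. So every path in $\Pa_n(h)$ is obtained from $\mt^\la$ by repeatedly raising valleys.

\subsection{Arcs, crossings and tails}\label{SSPieces}
Cut a path at each of its visits to an $\ell$-wall. Apart from the initial one, the resulting \emph{$\ell$-pieces} are of three kinds. An \emph{arc} returns to the wall where it began, a \emph{crossing} ends on an adjacent wall, and a \emph{tail} is a final piece that does not end on a wall. A path is $\ell$-irregular precisely when it has an $\ell$-tail lying below the wall where that tail begins. Put $r_\ell(\mt)=1$ in this case and $r_\ell(\mt)=0$ otherwise. The initial piece and the crossings contribute $0$ to~\eqref{EDeg}, so
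\begin{equation}\label{EArcs}
\deg_\ell\mt=\#\{\text{$\ell$-arcs below their wall}\}-\#\{\text{$\ell$-arcs above their wall}\}+r_\ell(\mt).
\end{equation}
To \emph{flip} a piece is to change the signs of its steps, keeping all other steps. Flipping an arc or a tail reflects it in its wall and always produces a path.

\begin{lemma}\label{LRes}
Let $\ms$ and $\mt$ be paths with $n$ steps.
\begin{enumerate}[(i)]
\item $\bi^\ms=\bi^\mt$ if and only if $\ms$ is obtained by flipping some non-initial $e$-pieces of $\mt$. In this case $\ms$ and $\mt$ visit $e$-walls at the same times, and are congruent modulo $2e$ at those times.
\item If $\bi^\ms=\bi^\mt$ and $\pi_\ms(n)=\pi_\mt(n)$, then $\ms$ and $\mt$ have the same $e$-tail, if any. In particular, $r_e(\ms)=r_e(\mt)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_a=\pm1$ be the ratio of the $a$th steps of $\ms$ and $\mt$, so that $\sigma_1=1$. By~\eqref{ECont}, the $a$th residues agree if and only if $\pi_\ms(a-1)\equiv\sigma_a\pi_\mt(a-1)\pmod{2e}$. This holds for $a=1$. If it holds for $a$, then $\pi_\ms(a)\equiv\sigma_a\pi_\mt(a)\pmod{2e}$, and so it holds for $a+1$ exactly when $\sigma_{a+1}=\sigma_a$ or $e\mid\pi_\mt(a)$. This proves (i). In (ii), the last $e$-walls of $\ms$ and $\mt$ are congruent modulo $2e$, and both are at distance less than $e$ from the common end-point. Hence they are equal, and the tail has not been flipped.
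\end{proof}

Thus the number of $e$-arcs of $\mt$ depends only on $\bi=\bi^\mt$, and we denote it by $\alpha(\bi)$. Also, if $e\mid\ell$, then flipping an $\ell$-arc or an $\ell$-tail preserves the residue sequence, since such a piece is a union of non-initial $e$-pieces.

\subsection{Types}
Put $\cL=\{e\}$ if $p=0$ and $\cL=\{e,ep,ep^2,\dots\}$ if $p>0$. Each element of $\cL$ divides all larger ones. The \emph{type} of a path is the finite set of those $\ell\in\cL$ for which it is $\ell$-irregular. It contains no divisor of the end-point. Let $\Pa_n(h,Z)$ be the set of paths of type $Z$ in $\Pa_n(h)$, and put
\[
\chi_n(h)=\ch\Pa_n(h,\varnothing).
\]
For $\la$ of height $h$, the set $\Pa_n(h,\varnothing)$ is $\DStd_e(\la)$ if $p=0$ and $\DStd_{e,p}(\la)$ if $p>0$. Let $r(Z)$ be $1$ if $e\in Z$ and $0$ otherwise.

\begin{lemma}\label{LArcs}
\begin{enumerate}[(i)]
\item If $\ell\in\cL$, then $\sum_{\mt\in\Pa_n(h)}(\deg_\ell\mt)\,\bi^\mt=\sum_{\mt\in\Pa_n(h)}r_\ell(\mt)\,\bi^\mt$.
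\item If $\bi$ has coefficient $N>0$ in $\ch\Pa_n(h,Z)$, then its coefficient in $\ch_q\Pa_n(h,Z)$ is
\[
Nq^{r(Z)}\Bigl(\frac{q+q^{-1}}2\Bigr)^{\alpha(\bi)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Flipping all $\ell$-arcs is an involution of $\Pa_n(h)$ that preserves $\bi^\mt$ and, by~\eqref{EArcs}, negates $\deg_\ell\mt-r_\ell(\mt)$. This gives (i). Flipping an $e$-arc changes neither the end-point nor the sequence of $e$-walls visited, so it preserves the type. The $N$ paths in (ii) therefore fall into classes of size $2^{\alpha(\bi)}$ under such flips. By~\eqref{EArcs}, each class contributes $q^{r(Z)}(q+q^{-1})^{\alpha(\bi)}$.
\end{proof}

\begin{lemma}\label{LIndep}
\begin{enumerate}[(i)]
\item If $\mu$ has height $k\ge2$, then $\mt^\mu$ has type $\varnothing$. Any other path with the same residue sequence either ends below $k$, or ends at $k$ and has smaller degree $\deg_e$.
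\item For fixed $n$, the non-zero characters $\chi_n(k)$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The path $\mt^\mu$ never exceeds $k$, so it has type $\varnothing$. Its $e$-crossings and its $e$-tail go upwards, so flipping any of them lowers the end-point. Its $e$-arcs, which exist only if $e=2$, lie below their wall. Now (i) follows from Lemma~\ref{LRes}(i) and~\eqref{EArcs}. A path in $\Pa_n(1,\varnothing)$ visits no $e$-wall, so no other path has its residue sequence. Hence, for every $k\ge1$, a non-zero $\chi_n(k)$ involves a sequence that occurs in no $\chi_n(k')$ with $k'>k$. This gives (ii).
\end{proof}

Let $w_\ell(h)$ denote the least $\ell$-wall strictly greater than $h$.

\begin{lemma}\label{LType}
For each $Z$ with $\Pa_n(h,Z)\ne\varnothing$, there is an integer $k=k(h,Z)\ge h$ such that:
\begin{enumerate}[(i)]
\item $\ch\Pa_n(h,Z)=\chi_n(k)$;
\item $k>w_\ell(h)$ if $\ell=\max Z$, while $k<w_\ell(h)$ if $\ell\in\cL$ exceeds every element of $Z$;
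\item $h$ and $k$ determine $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k(h,\varnothing)=h$. For $Z\ne\varnothing$ we use induction on $\ell=\max Z$. Let $w=w_\ell(h)$ and $h'=2w-h$. Flipping the $\ell$-tail is a bijection from the $\ell$-irregular paths in $\Pa_n(h)$ onto the $\ell$-regular paths in $\Pa_n(h')$, and it preserves residue sequences. We determine its effect on $m$-regularity for the other $m\in\cL$.

Suppose that $m>\ell$. Then $w$ is not an $m$-wall, for otherwise the paths in $\Pa_n(h,Z)$ would be $m$-irregular. So the interval $(w-\ell,w+\ell)$, which contains both the old and the new tail, contains no $m$-wall. Hence $m$-regularity is unchanged, and $w_m(h)\ge w+\ell$.

Suppose that $m<\ell$. Then $w$ is an $m$-wall, so the last $m$-wall visited is reflected in $w$ together with the end-point. If $m\mid h$, both paths are $m$-regular. Otherwise exactly one of them is.

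It follows that the bijection maps $\Pa_n(h,Z)$ onto $\Pa_n(h',Z')$, where
\[
Z'=\{m\in\cL\mid m<\ell,\ m\nmid h\}\setminus Z.
\]
Define $k=k(h',Z')$. By induction, (i) holds and $w<h'\le k<w_\ell(h')=w+\ell$, which gives (ii). By (ii), $Z$ is empty exactly when $k=h$, and otherwise $\ell$ is the largest element of $\cL$ with $w_\ell(h)<k$. So $h$ and $k$ determine $\ell$ and $h'$, then $Z'$ by induction, and hence $Z$.
\end{proof}

For $n\ge1$, let $\partial$ be the linear map on characters that deletes the last term of each sequence.

\begin{lemma}\label{LBranch}
The character $\partial\chi_n(h)$ is a sum of characters $\chi_{n-1}(k)$, one of which is $\chi_{n-1}(h-1)$. If $\ell\in\cL$ does not divide $h$, then $k<w_\ell(h)$ for every non-zero summand.
\end{lemma}

\begin{proof}
Let $\ms$ be obtained by deleting the last step of $\mt\in\Pa_n(h)$, and let $m\in\cL$. If $m\mid h$, then $\mt$ is $m$-regular. If $m\nmid h$, then $\mt$ is $m$-irregular exactly when either $\ms$ is $m$-irregular, or $\ms$ ends at $h+1$ and $m\mid h+1$. Therefore
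\[
\partial\chi_n(h)=\sum_{g,Z}\ch\Pa_{n-1}(g,Z),
\]
where $Z$ runs over the sets of divisors of $h$ in $\cL$, and $g=h\pm1$, with $g=h+1$ omitted if $e\mid h+1$. If $\ell\nmid h$, then in each term $\ell$ exceeds every element of $Z$, and $w_\ell(g)=w_\ell(h)$. Now apply Lemma~\ref{LType}(i) and (ii).
\end{proof}

\section{Characters and composition factors}\label{SChar}

Let $\la$ be a 2-column partition of $n$ of height $h$, and write $S_n(h)=S^\la_K$ and $D_n(h)=D^\la_K$. Let $\cZ$ be the set of non-empty types that occur in $\Pa_n(h)$, and abbreviate $k(h,Z)$ to $k_Z$.

\subsection{The sum formula}

\begin{prop}\label{PSum}
There are submodules $\rad S_n(h)=J^1\supseteq J^2\supseteq\cdots$ and positive integers $\nu_Z$ such that
\[
\sum_{m\ge1}\ch J^m=\sum_{Z\in\cZ}\nu_Z\,\chi_n(k_Z).
\]
\end{prop}

\begin{proof}
With $\Phi_\ell$ denoting the $\ell$th cyclotomic polynomial, we have
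\begin{equation}\label{EGamma}
\gamma_\mt\doteq\prod_{\text{steps }g\to g-1\text{ of }\mt}\frac{[g]}{[g-1]}=\prod_{\ell\ge2}\Phi_\ell(u)^{\deg_\ell\mt}.
\end{equation}
Indeed, by Theorem~\ref{TSemi} and~\eqref{EValley}, the first relation holds for $\mt^\la$ and is preserved when a valley is raised. The second follows from~\eqref{EDeg}, since $[g]=\prod_{1<\ell\mid g}\Phi_\ell(u)$. Put $\nu_\ell=\nu(\Phi_\ell(u))$. Either $\xi$ has multiplicative order $e$, or $\xi=1$ and $e=p$. In both cases, for $\ell\ge2$, we have $\nu_\ell>0$ if $\ell\in\cL$ and $\nu_\ell=0$ otherwise.

We separate the residue sequences in the manner of Murphy~\cite{Mu}. For $\ms,\mt\in\Std(\la)$ with $\bi^\ms\ne\bi^\mt$, choose a place $a=a(\ms,\mt)$ where these sequences differ, and put
\[
b_\mt=\prod_{\ms\,:\,\bi^\ms\ne\bi^\mt}\frac{L_a-[c_a(\ms)]}{[c_a(\mt)]-[c_a(\ms)]}\;m_\mt.
\]
The denominators are units, so $b_\mt\in\hat S^\la$. Moreover, $b_\mt-f_\mt$ is a combination of the $f_\ms$ with $\ms\vartriangleright\mt$ and $\bi^\ms=\bi^\mt$. So the $b_\mt$ are unitriangular with respect to the Murphy basis, and $\hat S^\la$ is the orthogonal direct sum of the lattices $\hat S_\bi=\bigoplus_{\bi^\mt=\bi}Ab_\mt$. The Gram determinant of $\hat S_\bi$ is $\prod_{\bi^\mt=\bi}\gamma_\mt$. Each $L_a$ acts triangularly on $\hat S_\bi$ with diagonal entries $[c_a(\mt)]$, so $\hat S_\bi$ reduces to $1_\bi S_n(h)$ by Theorem~\ref{TIso}.

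Let $J^m$ be the image in $S_n(h)$ of $\{v\in\hat S^\la\mid\langle v,\hat S^\la\rangle\subseteq(u-\xi)^mA\}$. This is the Jantzen filtration, and $J^1=\rad S_n(h)$. The dimension of $1_\bi J^m$ is the number of elementary divisors of the Gram matrix of $\hat S_\bi$ that have valuation at least $m$. Summing over $m$ and $\bi$, and then using~\eqref{EGamma} and Lemma~\ref{LArcs}(i), we get
\[
\sum_{m\ge1}\ch J^m=\sum_\mt\nu(\gamma_\mt)\,\bi^\mt
=\sum_{\ell\in\cL}\nu_\ell\sum_\mt r_\ell(\mt)\,\bi^\mt
=\sum_{Z\in\cZ}\Bigl(\sum_{\ell\in Z}\nu_\ell\Bigr)\ch\Pa_n(h,Z).
\]
Lemma~\ref{LType}(i) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
Theorem~\ref{T2} is the case $p>0$ of part (i) below.

\begin{thm}\label{TChar}
For every $p\ge0$:
\begin{enumerate}[(i)]
\item $\ch_qD_n(h)=\ch_q\Pa_n(h,\varnothing)$;
\item the graded composition factors of $\rad S_n(h)$ are the modules $D_n(k_Z)\langle r(Z)\rangle$ for $Z\in\cZ$, each with multiplicity one.
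\end{enumerate}
\end{thm}

\begin{proof}
The case $n=0$ is trivial. Let $n\ge1$, and assume by induction that (i) holds for all $D_{n-1}(k)$, and for all $D_n(k)$ with $k>h$.

By Theorem~\ref{TCell}(i), the composition factors of $J^1=\rad S_n(h)$ are among the $D_n(k)$ with $k>h$. Their characters $\chi_n(k)$ are linearly independent by Lemma~\ref{LIndep}(ii). Since every $J^m$ lies in $J^1$, Proposition~\ref{PSum} shows that the factors which occur are exactly the $D_n(k_Z)$ with $Z\in\cZ$. These are distinct by Lemma~\ref{LType}(iii). Let $N_Z\ge1$ be their multiplicities. Sorting tableaux by type gives $\ch S_n(h)=\chi_n(h)+\sum_{Z\in\cZ}\chi_n(k_Z)$, and therefore
\begin{equation}\label{EKey}
\chi_n(h)=\ch D_n(h)+\sum_{Z\in\cZ}(N_Z-1)\,\chi_n(k_Z).
\end{equation}

Apply $\partial$ to~\eqref{EKey}. Each term becomes a non-negative combination of the characters $\chi_{n-1}(k)$. For $\partial\ch D_n(h)$, which is the character of the restriction of $D_n(h)$, this follows from Theorem~\ref{TCell} and the inductive hypothesis. For the other terms it is Lemma~\ref{LBranch}. Fix $Z\in\cZ$ and let $\ell=\max Z$. Then $\ell\nmid h$, and $k_Z-1\ge w_\ell(h)\ge2$ by Lemma~\ref{LType}(ii). So $\chi_{n-1}(k_Z-1)$ is non-zero by Lemma~\ref{LIndep}(i), and by Lemma~\ref{LBranch} it occurs in $\partial\chi_n(k_Z)$ but not in $\partial\chi_n(h)$. Linear independence forces $N_Z=1$.

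It remains to find the grading shifts. By Lemmas~\ref{LArcs}(ii) and~\ref{LType}(i) and the inductive hypothesis,
\begin{equation}\label{EShift}
\ch_q\Pa_n(h,Z)=q^{r(Z)}\ch_q\Pa_n(k_Z,\varnothing)=q^{r(Z)}\ch_qD_n(k_Z)\qquad(Z\in\cZ).
\end{equation}
Let $\bi$ be the residue sequence of a path in $\Pa_n(h,Z)$. By Lemma~\ref{LArcs}(ii), $1_\bi D_n(k_Z)$ is non-zero in both degrees $\pm\alpha(\bi)$. By Lemma~\ref{LRes}(ii) and~\eqref{EArcs}, all degrees in $1_\bi S_n(h)$ lie between $r(Z)-\alpha(\bi)$ and $r(Z)+\alpha(\bi)$. So the shift with which $D_n(k_Z)$ occurs is $r(Z)$, which proves (ii). Subtracting the characters~\eqref{EShift} from $\ch_qS_n(h)=\ch_q\Pa_n(h)$ gives (i).
\end{proof}

\begin{Examp}
Let $e=p=2$ and $\la=(2^2,1^2)$, so that $n=6$ and $h=3$. There are four paths of type $\varnothing$, four of type $\{2,4\}$ and one of type $\{4\}$. We have $k_{\{2,4\}}=5$ and $k_{\{4\}}=7$. Since $\nu_2=1$ and $\nu_4=2$, the Jantzen sum is $3\chi_6(5)+2\chi_6(7)$. Now $\partial\chi_6(3)=\chi_5(2)$, whereas $\partial\chi_6(5)$ and $\partial\chi_6(7)$ contain $\chi_5(4)$ and $\chi_5(6)$ respectively. So $D_6(5)\langle1\rangle$ and $D_6(7)$ each occur once in $S_6(3)$.
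\end{Examp}

\section{Specht modules over an arbitrary ring}\label{SInt}

Let $\la=(2^x,1^y)$ be a partition of $n$, and put $h=y+1$.

\begin{proof}[Proof of Theorem~\ref{T1}(i) and (ii)]
Let $p=0$. By Theorem~\ref{TChar}(i), $\ch\rad S^\la_K$ is the character of the set of $e$-irregular $\la$-tableaux. By Lemma~\ref{LRes}(ii), none of these shares its residue sequence with an $e$-regular $\la$-tableau. Comparing dimensions, we see that $1_\bi\rad S^\la_K$ is all of $1_\bi S^\la_K$ if $\bi$ comes from an irregular $\la$-tableau, and is zero otherwise. Hence $\rad S^\la_K=U^\la_K$, which proves (ii). Taking $K=\C$ and $\xi$ a primitive $e$th root of unity, we deduce that $U^\la_\Z=S^\la_\Z\cap U^\la_\C$ is a submodule of $S^\la_\Z$. Extension of scalars to $\cO$ gives (i).
\end{proof}

Let $j$ be as in Theorem~\ref{T1}(iii), so that $w=h+j$ is an $e$-wall. An $e$-irregular path in $\Pa_n(h)$ has a tail descending from $w$ to $h$, and it has $x$ down steps in all. So $U^\la_\cO=0$ unless $0<j\le x$, which we now assume. The partition $\mu=(2^{x-j},1^{y+2j})$ has height $w+j$. Let $\mT\in\Std(\la)$ be obtained by flipping the $e$-tail of $\mt^\mu$. Thus $\mT$ consists of $x-j$ excursions $1,2,1$, a straight ascent to $w$ and a straight descent to $h$.

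\begin{prop}\label{PGen}
The $\R_{n,\Z}$-module $U^\la_\Z$ is generated by $v^\mT$.
\end{prop}

\begin{proof}
No reduced expression for a permutation $d(\mt)$ with $\mt\in\Std(\la)$ contains a factor $s_as_{a\pm1}s_a$. Otherwise $d(\mt)$ would reverse the order of three numbers, two of which lie in the same column of $\mt^\la$. So the reduced expressions for $d(\mt)$ differ only by commutations, and by~\eqref{Rcomm} they all give the same $v^\mt$. If $\mt$ has a valley at $a$, then $a$ is in a higher row than $a+1$, so $s_ad(\mt)$ is longer than $d(\mt)$. Hence
\begin{equation}\label{ERaise}
v^{s_a\mt}=\psi_av^\mt.
\end{equation}

Suppose that $M=U^\la_\Z/\R_{n,\Z}v^\mT$ is non-zero. Among the $e$-irregular $\mt\in\Std(\la)$ with $1_{\bi^\mt}M\ne0$, choose one with $\sum_a\pi_\mt(a)$ maximal, and put $\bi=\bi^\mt$.

Assume first that the tail of $\mt$ is the straight descent from $w$ to $h$. By Lemma~\ref{LRes}(ii), every $\ms\in\Std(\la)$ with $\bi^\ms=\bi$ has this tail. Applying \S\ref{SSPaths} to the first $n-j$ steps, we see that $\ms$ is obtained from $\mT$ by raising valleys. So $1_\bi M=0$ by~\eqref{ERaise}, a contradiction.

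The tail of $\mt$ therefore has a first valley, say at time $a$, with $\pi_\mt(a)=w-b$. After its start the tail stays strictly between $w-e$ and $w$, so $2\le b\le e-1$. The path $s_a\mt$ is still $e$-irregular, and so $1_{s_a\bi}M=0$ by the choice of $\mt$. By~\eqref{Rwt}, $\psi_a$ annihilates $1_\bi M$. By~\eqref{EValley}, $i_a-i_{a+1}=1-b$ in $I$. If $b\ge3$, then~\eqref{Rquad} gives $1_\bi M=0$.

If $b=2$, then $e>2$ and $\pi_\mt(a-2)=w$, and~\eqref{ECont} gives $i_{a-1}=i_{a+1}=i_a+1$. By Lemma~\ref{LRes}(i), any path whose residues begin with $i_1,\dots,i_{a-2}$ is congruent to $w$ modulo $2e$ at time $a-2$. By~\eqref{ECont}, its next residue is $i_{a-1}$, whichever step it takes. So no path has residue sequence $s_{a-1}\bi$, and $\psi_{a-1}$ also annihilates $1_\bi M$. Now~\eqref{Rbraid} gives $1_\bi M=0$. In both cases we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(iii)]
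Over $\C$, the only non-empty type is $\{e\}$, and $k(h,\{e\})=w+j$. We showed above that $U^\la_\C=\rad S^\la_\C$ and $\tilde D^\mu_\C=D^\mu_\C$. So Theorem~\ref{TChar}(ii) provides an isomorphism of graded modules
\[
\varphi\colon U^\la_\C\longrightarrow\tilde D^\mu_\C\langle1\rangle.
\]
The tableaux $\mT$ and $\mt^\mu$ have the same residue sequence, and $\deg_e\mT=\deg_e\mt^\mu+1$ by~\eqref{EArcs}. By Lemma~\ref{LIndep}(i), $\varphi(v^\mT)$ is therefore a non-zero multiple of the image $\bar v^\mu$ of $v^\mu$. Rescale $\varphi$ so that $\varphi(v^\mT)=\bar v^\mu$.

The $\Z$-module $\tilde D^\mu_\Z$ is free on the images of the $v^\mt$ with $\mt\in\DStd_e(\mu)$, so it embeds in $\tilde D^\mu_\C$, with image $\R_{n,\Z}\bar v^\mu$. By Proposition~\ref{PGen}, $U^\la_\Z=\R_{n,\Z}v^\mT$. Hence $\varphi$ restricts to an isomorphism $U^\la_\Z\cong\tilde D^\mu_\Z\langle1\rangle$, and tensoring with $\cO$ finishes the proof.
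\end{proof}

\end{document}
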